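\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\B{{\mathcal B}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\R{{\mathfrak R}}

\title[Bispectrality of Jacobi type polynomials]
{A short proof of the bispectrality of Jacobi type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacobi type polynomials are Casoratian combinations of consecutive Jacobi
polynomials. Dur\'an and de la Iglesia proved that they satisfy higher-order
recurrence relations, and that the Krall-Jacobi polynomials are the only
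orthogonal ones among them. We give a short proof of both results, which needs
no auxiliary bilinear form and covers integer and noninteger parameters
together. It also determines all the recurrence relations: they correspond to
the polynomials in an explicit lowering operator that leave the spaces spanned
by the defining data invariant.
\end{abstract}

\maketitle

\section{Introduction and results}

The bispectral problem, posed by Duistermaat and Gr\"unbaum \cite{DG}, asks for
functions of two variables that solve an eigenvalue problem in each of them.
For a sequence of polynomials $(q_n)_n$ with $\deg q_n=n$, the two problems are
a differential equation in $x$ and a recurrence relation
\begin{equation}\label{rec}
Q(x)q_n(x)=\sum_{j=-d}^{s}\gamma_{n,j}q_{n+j}(x).
\end{equation}
Here $Q$ is a polynomial of degree $s\ge1$, the integer $d$ does not depend on
$n$, and $q_n=0$ for $n<0$. For $Q(x)=x$ and $d=1$ this is a three-term
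recurrence relation. By Favard's theorem \cite[Chapter I]{Ch}, such a relation
with $\gamma_{n,-1}\ne0$ for $n\ge1$ is equivalent to orthogonality with
respect to a measure on the real line, not necessarily positive. We identify
a measure with its moment functional.

The first orthogonal examples beyond the classical ones go back to H.L. Krall
\cite{Kr}. Write $\mu_{\alpha,\beta}$ for the Jacobi weight
$(1-x)^\alpha(1+x)^\beta$ on $(-1,1)$, whose moments are continued analytically
in $\alpha$ and $\beta$. The Krall-Jacobi polynomials are those orthogonal with
respect to
\begin{equation}\label{KJ}
\mu_{\alpha-m_2,\beta-m_1}+\sum_{i=0}^{m_2-1}A_i\delta_1^{(i)}
+\sum_{i=0}^{m_1-1}A'_i\delta_{-1}^{(i)},
\end{equation}
where $\alpha\ge m_2$ is an integer if $m_2>0$, and $\beta\ge m_1$ is an
integer if $m_1>0$. They have been studied through Darboux transformations in
\cite{GY,Il}. Castillo and Shapiro \cite{CS} have recently classified all
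polynomial eigenfunctions of a differential operator that satisfy a three-term
recurrence relation, and Castillo \cite{Ca} has treated longer relations with
$Q(x)=x$. We shall not need these classifications.

This paper is about a larger class, the Jacobi type polynomials of Dur\'an and
de la Iglesia \cite{DI3}; the Laguerre analogue is in \cite{DI2}. Put
$\sigma=\alpha+\beta$ and $\theta_z=z(z+\sigma+1)$. For real parameters with
\begin{equation}\label{basic}
\alpha,\ \beta,\ \sigma\ne-1,-2,\ldots,
\end{equation}
we normalize the Jacobi polynomials by
\[
J_n=(-1)^n\frac{(\sigma+1)_n}{(\beta+1)_n}P_n^{(\alpha,\beta)}\quad(n\ge0),
\qquad J_n=0\quad(n<0).
\]
Let $G$ and $H$ be sets of $m_1$ and $m_2$ positive integers, with
$m=m_1+m_2\ge1$. One of them may be empty, and we set $\max\emptyset=0$. For
$g\in G$ and $h\in H$, fix monic real polynomials $R_g$ and $S_h$ of degrees
$g$ and $h$. Define
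\begin{align*}
\rho_j(z)&=(-1)^{m-j}\frac{(z+\alpha-m+1)_{m-j}(z+\beta-j+1)_j}{z+\beta},
\qquad 0\le j\le m,\\
\pp(z)&=\prod_{k=1}^{m_1-1}(-1)^k(z+\alpha-m+1)_k(z+\beta-k)_k,\\
\qq(z)&=(-1)^{\binom m2}\prod_{1\le i<k\le m}(2z+\sigma+1-i-k).
\end{align*}
The Jacobi type polynomials are
\begin{equation}\label{defq}
q_n(x)=\frac{1}{\pp(n)\qq(n)}
\begin{vmatrix}
J_n(x)&\cdots&(-1)^mJ_{n-m}(x)\\[2pt]
\big[\rho_0(n)R_g(\theta_n)\big]_{g\in G}&\cdots&
\big[\rho_m(n)R_g(\theta_{n-m})\big]_{g\in G}\\[2pt]
\big[S_h(\theta_n)\big]_{h\in H}&\cdots&\big[S_h(\theta_{n-m})\big]_{h\in H}
\end{vmatrix},
\end{equation}
where each bracket is a column, ordered by increasing $g$ or $h$. Let
$\Lambda(n)$ be the coefficient of $J_n$ in \eqref{defq}. Throughout we assume
\begin{gather}
\Lambda(n)\ne0,\qquad n\ge0,\label{assum}\\
\alpha-m_2,\ \beta-m_1\ne-1,-2,\ldots,\qquad\sigma-m\ne-2,-3,\ldots\label{adm}
\end{gather}
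These are the standing assumptions of \cite{DI3}, apart from the one on
$\sigma-m$, which is not written there. That condition is no restriction:
without it, some $q_n$ has an infinite coefficient (Remark~\ref{nec}).

The polynomials \eqref{defq} are eigenfunctions of a differential operator
\cite{DI1}, a fact that we do not use. The two main results of \cite{DI3} are
that they satisfy \eqref{rec} with $d=s$ whenever
$(1+x)^{\max G}(1-x)^{\max H}$ divides $Q'$, so that they are bispectral, and
that only the Krall-Jacobi polynomials among them are orthogonal. The proofs
there construct a nonsymmetric bilinear form, evaluate it on an adapted basis,
and compute a Gram determinant. For integer parameters a second form, with a
discrete Sobolev part, is obtained by a limit and evaluated through a binomial
identity.

\medskip

Our purpose is to prove both results without these constructions. Let $V_G$ and
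$V_H$ be the linear spans of the polynomials $R_g$ and $S_h$, respectively. On
$\RR[t]$, consider the monic basis $(u_k)_k$ and the lowering operators
$N_\lambda$ given by
\begin{equation}\label{defN}
u_k(t)=\prod_{i=1}^k(t-\theta_{-i}),\qquad
N_\lambda u_k=2k(\lambda-k)u_{k-1},\qquad N_\lambda u_0=0.
\end{equation}
We show that $Q$ gives a recurrence relation if and only if
\begin{equation}\label{inv}
Q(N_\beta-1)V_G\subset V_G\qquad\text{and}\qquad Q(1-N_\alpha)V_H\subset V_H.
\end{equation}
Bispectrality then reflects the fact that $N_\lambda$ lowers degrees, and the
orthogonal families are found by taking $Q(x)=x$.

The underlying idea belongs to the theory of Darboux transformations
\cite{Wi,BHY}, and the closest earlier work is that of Gr\"unbaum and Yakimov
\cite{GY}. Their Proposition~3.1 says that a difference operator can be
intertwined by another one exactly when it preserves the kernel of the latter;
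Lemmas~\ref{suff} and~\ref{conv} below are a version of it. The sequences in
Lemma~\ref{lower} are, up to normalization, the Jordan chains $\psi_\pm^{(i)}$
of \cite[Section 3.2]{GY}, and the coefficients in \eqref{defN} can also be
recognized in \cite[Lemma 3.1]{DI3}. The setting of \cite{GY} is $Q(x)=x$ with
$n$ shifted by a noninteger, which excludes polynomials. What we add is the
application to \eqref{defq} with arbitrary $Q$, and the treatment of small $n$.
The only outside results used are Favard's theorem and the standard formulas
for Jacobi polynomials.

\medskip

Section~2 checks that \eqref{defq} is well defined. Section~3 contains the core
of the argument, namely the equivalence of \eqref{rec} and \eqref{inv} for
large $n$. In Section~4 we extend the recurrence relations to all $n$
(Theorems~\ref{main} and~\ref{crit}) and identify the orthogonal families
(Theorem~\ref{orth}).

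\section{Preliminaries}

The Jacobi recurrence relation \cite[(4.5.1)]{Sz} reads $LJ=xJ$, where
$J=(J_n)_n$ and
\begin{gather*}
(Lf)(n)=a_nf(n+1)+b_nf(n)+c_nf(n-1),\\
a_n=\frac{-2(n+1)(n+\beta+1)}{(2n+\sigma+1)(2n+\sigma+2)},\qquad
c_n=\frac{-2(n+\alpha)(n+\sigma)}{(2n+\sigma)(2n+\sigma+1)},\\
b_n=\frac{\beta^2-\alpha^2}{(2n+\sigma)(2n+\sigma+2)}=1+a_n+c_n.
\end{gather*}
It holds for $n\ge1$, and there $c_n\ne0$. We call $(\alpha,\beta)$
\emph{generic} if none of $\alpha,\beta,\sigma$ is an integer. In that case the
coefficients are finite and $c_n\ne0$ for all $n\in\ZZ$, and $LJ=xJ$ holds on
all of $\ZZ$ because $a_{-1}=0$.

Let $M(z)$ be the matrix formed by the last $m$ rows in \eqref{defq}, with $z$
in place of $n$ and with columns numbered $0,\ldots,m$. Let $M_j(z)$ be its
minor omitting column $j$, and put $B_j=M_j/(\pp\qq)$. Then $\Lambda=B_0$ and
\begin{equation}\label{expq}
q_n=\sum_{j=0}^{\min\{m,n\}}B_j(n)J_{n-j}.
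\end{equation}
For $n<m$ and nongeneric parameters, $\pp(n)\qq(n)$ may vanish. The next lemma
shows that \eqref{expq} still makes sense, and that every way of passing to the
limit gives the same polynomial (compare \cite[Remark 2.1]{DI3} and
\cite[Lemma A.1]{DI1}).

\begin{lemma}\label{reg}
Regard $B_j$ as a rational function of $(z,\alpha,\beta)$. If $n\ge j$ is an
integer and \eqref{adm} holds, then $B_j$ is regular at $(n,\alpha,\beta)$.
Hence $q_n$ depends continuously on $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The function $P=(z+\beta)^{m_1}M_j$ is a polynomial in $z,\alpha,\beta$. In
each term of the determinant, the first $m_1$ rows use $m_1$ different columns.
By the form of $\rho_0,\ldots,\rho_m$, it follows that $P$ is divisible by
\[
\prod_{k=0}^{m_1-1}(z+\alpha-m+1)_k(z+\beta-k+1)_k
=\pm\frac{(z+\beta)^{m_1}\,\pp(z)}{(z+\beta-m_1+1)_{m_1}}.
\]
Put $\ell_{i,k}=2z+\sigma+1-i-k$. For $i<k$ we have
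\[
\theta_{z-i}-\theta_{z-k}=(k-i)\ell_{i,k},\qquad
\frac{\rho_i}{\rho_k}=(-1)^{k-i}
\frac{(z+\alpha-k+1)_{k-i}}{(z+\beta-k+1)_{k-i}}.
\]
On the plane $\ell_{i,k}=0$ we have $z+\alpha-k+1=-(z+\beta-i)$, so the last
quotient is $1$, and columns $i$ and $k$ coincide. Pairs $\{i,k\}$ with the
same sum are disjoint. Subtracting one column of each such pair from the other,
we see that $P$ is divisible by the product of the $\ell_{i,k}$ over all $i<k$
different from $j$.

The two divisors are coprime. So the denominator of $B_j$ can only contain
factors of $(z+\beta-m_1+1)_{m_1}$ and, if $j\ge1$, factors $\ell_{j,k}$ with
$k\le m$. By \eqref{adm} none of them vanishes at $z=n$, because
$\ell_{j,k}-(\sigma-m)$ is then an integer $\ge2n+1-j\ge2$.
\end{proof}

Since $\rho_j(z)=-\frac{z+\alpha-m+1}{z+\beta}\,\rho_{j+1}(z+1)$, we have
$M_m(z)=\big(-\frac{z+\alpha-m+1}{z+\beta}\big)^{m_1}M_0(z+1)$, as noted in
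\cite{DI3}. The quotients $\pp(z+1)/\pp(z)$ and $\qq(z+1)/\qq(z)$ telescope,
and we get
\begin{equation}\label{Bm}
B_m(z)=(-1)^{m_1}
\frac{(z+\alpha-m+1)_{m_1}\,(2z+\sigma-m+2)_{m-1}}
{(z+\beta-m_1+1)_{m_1}\,(2z+\sigma-2m+2)_{m-1}}\,\Lambda(z+1).
\end{equation}

\begin{remark}\label{nec}
Suppose that all our assumptions hold except the one on $\sigma-m$. Then
$\sigma\in\{0,\ldots,m-2\}$, and $\alpha,\beta$ are not integers. Put
$n=m-\sigma-1$, so that $1\le n<m$ and $\pp(n)\ne0$. By \eqref{Bm}, $B_m$ has a
pole at $z=n$. At this point the columns $i$ and $k$ of $M$ coincide whenever
$i+k=n+m$. For a suitable sign, $M_n\pm M_m$ is a single determinant, having
the difference of columns $n$ and $m$ as one of its columns. Subtracting
columns as above, we see that it vanishes at $z=n$ at least to the same order
as $\qq$. Therefore $B_n$ has a pole at $z=n$ too, and the coefficient of $J_0$
in $q_n$ is infinite.
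\end{remark}

\section{Invariance properties}

Put $n_0=0$ if $(\alpha,\beta)$ is generic, and $n_0=m$ otherwise. In this
section sequences are indexed by the integers $n\ge n_0-m$, and $L$ is applied
only at $n>n_0-m$, where $LJ=xJ$ and $c_n\ne0$. For polynomials $R$ and $S$,
let
\[
f_{R,S}(n)=w(n)R(\theta_n)+(-1)^nS(\theta_n),\qquad
w(n)=\frac{\Gamma(n+\alpha+1)}{\Gamma(n+\beta+1)}.
\]
The pair $(R,S)$ is determined by the values of $f_{R,S}$ for large $n$,
because the first summand eventually has constant sign, while the second one
alternates unless $S=0$. Everything rests on the following computation.

\begin{lemma}\label{lower}
For all polynomials $R$ and $S$ we have
$Lf_{R,S}=f_{(N_\beta-1)R,\,(1-N_\alpha)S}$.
\end{lemma}

\begin{proof}
Write $U_k(n)=u_k(\theta_n)=(n+1)_k(n+\sigma-k+1)_k$. For $R=0$ and $S=u_k$,
the claim follows from the identity of rational functions of $n$
\begin{equation}\label{key}
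a_nU_k(n+1)+(1-b_n)U_k(n)+c_nU_k(n-1)=2k(\alpha-k)U_{k-1}(n).
\end{equation}
For $k=0$ this is $b_n=1+a_n+c_n$. For $k\ge1$, the left-hand side divided by
$U_{k-1}(n)$ equals
\begin{multline*}
-\frac{2(n+\beta+1)(n+\sigma+1)(n+k)(n+k+1)}{(2n+\sigma+1)(2n+\sigma+2)}
+(1-b_n)(n+k)(n+\sigma+1-k)\\
-\frac{2n(n+\alpha)(n+\sigma-k)(n+\sigma+1-k)}{(2n+\sigma)(2n+\sigma+1)}.
\end{multline*}
This is a polynomial in $k$ of degree at most two. At $k=0$ it equals
$n(n+\sigma+1)(a_n+1-b_n+c_n)=0$. At $k=-n$ and at $k=n+\sigma+1$ only one term
survives, and the values are $-2n(n+\alpha)$ and $-2(n+\beta+1)(n+\sigma+1)$.
These are the three values of $2k(\alpha-k)$, which proves \eqref{key}.

Exchanging $\alpha$ and $\beta$ fixes $U_k$ and turns $a_n$, $b_n$, $c_n$ into
$a_nw(n+1)/w(n)$, $-b_n$, $c_nw(n-1)/w(n)$. So \eqref{key} becomes
$(1+L)(wU_k)=2k(\beta-k)wU_{k-1}$, which is the claim for $R=u_k$ and $S=0$.
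\end{proof}

Now define
\[
V=\{f_{R,S}:R\in V_G,\ S\in V_H\},\qquad
(\B f)(n)=\sum_{j=0}^mB_j(n)f(n-j).
\]
By Lemma~\ref{lower}, condition \eqref{inv} says precisely that
$Q(L)V\subset V$. For $n\ge n_0$ we have:
\begin{enumerate}
\item[(P1)] $(\B J)(n)=q_n$, and $B_0(n),B_m(n)\ne0$;
\item[(P2)] $(\B f)(n)=0$ for all $f\in V$;
\item[(P3)] the elements of $V$ take arbitrary values at $n-m,\ldots,n-1$.
\end{enumerate}
Indeed, $\pp(n)\qq(n)\ne0$, and (P1) follows from \eqref{assum}, \eqref{expq}
and \eqref{Bm}. Moreover,
\[
(-1)^j\rho_j(n)=(-1)^m\frac{\Gamma(n+\beta)}{\Gamma(n+\alpha-m+1)}\,w(n-j).
\]
So, after changing the sign of the odd columns, the rows of $M(n)$ are nonzero
multiples of the vectors $(f(n-j))_{j=0}^m$, with $f$ running over a basis of
$V$. Then (P2) is the expansion of a determinant with a repeated row, and (P3)
is the condition $M_0(n)\ne0$.

\begin{lemma}\label{suff}
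Let $Q$ have degree $s$ and leading coefficient $\kappa$, and assume
\eqref{inv}. Then \eqref{rec} holds with $d=s$ for all $n\ge n_0+s$, and
\begin{equation}\label{last}
\gamma_{n,-s}=\kappa\,\frac{B_m(n)}{B_m(n-s)}\prod_{i=0}^{s-1}c_{n-m-i}\ne0.
\end{equation}
\end{lemma}

\begin{proof}
For an arbitrary sequence $f$, the expression $(\B Q(L)f)(n)$ is a linear form
in $f(n-s-m),\ldots,f(n+s)$. Since $B_0\ne0$, we can eliminate
$f(n+s),\ldots,f(n-s)$ from it, in this order, by subtracting multiples of
$(\B f)(n+s),\ldots,(\B f)(n-s)$. We obtain numbers $\gamma_{n,j}$ such that
\begin{equation}\label{form}
(\B Q(L)f)(n)-\sum_{j=-s}^s\gamma_{n,j}(\B f)(n+j)
\end{equation}
involves only $f(n-s-m),\ldots,f(n-s-1)$. This form vanishes on $V$, by (P2)
and $Q(L)V\subset V$. By (P3) it is the zero form. Taking $f=J$ gives
\eqref{rec}, and the coefficient of $f(n-s-m)$ gives \eqref{last}.
\end{proof}

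\begin{lemma}\label{conv}
If \eqref{rec} holds for some $d$ and all large $n$, then $Q$ satisfies
\eqref{inv}.
\end{lemma}

\begin{proof}
Consider the form \eqref{form}, with the sum now starting at $j=-d$. For large
$n$ it vanishes at $f=J$, so it is the zero form, the $J_k$, $k\ge0$, being
linearly independent. Hence, for $f\in V$, the sequence $F=Q(L)f$ satisfies
$(\B F)(n)=0$ for all $n$ from some $n_1\ge n_0$ on. By (P3), $F$ agrees with
an element of $V$ at $n_1-m,\ldots,n_1-1$. By (P2) and $B_0\ne0$, it agrees
with that element at all later points. Since $F$ has the form $f_{R,S}$ by
Lemma~\ref{lower}, we conclude that $R\in V_G$ and $S\in V_H$.
\end{proof}

\section{Recurrence relations}

We can now prove that Jacobi type polynomials are bispectral. The following is
\cite[Theorem 4.1]{DI3}, without the hypothesis made there that
$\alpha-\max H$ and $\beta-\max G$ avoid $0,-1,-2,\ldots$

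\begin{theorem}\label{main}
Let $Q$ be a polynomial of degree $s\ge1$ whose derivative is a multiple of
$(1+x)^{\max G}(1-x)^{\max H}$. Then, for all $n\ge0$,
\begin{equation}\label{full}
Q(x)q_n(x)=\sum_{j=-s}^s\gamma_{n,j}q_{n+j}(x),\qquad
\gamma_{n,s}\ne0,\qquad\gamma_{n,-s}\ne0\ \text{ if }n\ge s.
\end{equation}
\end{theorem}

For $n<s$ the coefficient $\gamma_{n,-s}$ multiplies $q_{n-s}=0$ and can be
chosen freely.

\begin{proof}
Since $\deg q_n=n$, there is a unique expansion
$Qq_n=\sum_{j=-n}^s\gamma_{n,j}q_{n+j}$, and $\gamma_{n,s}\ne0$. So only
$n\ge s$ has to be considered.

\smallskip\noindent
\textsl{First step: invariance.} The polynomial $Q-Q(-1)$ is divisible by
$(1+x)^{\max G+1}$, and $N_\beta^{\max G+1}$ annihilates $V_G$. Hence
$Q(N_\beta-1)$ acts on $V_G$ as the scalar $Q(-1)$. Likewise $Q(1-N_\alpha)$
acts on $V_H$ as $Q(1)$. Thus \eqref{inv} holds, whatever $\alpha$ and $\beta$
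are.

\smallskip\noindent
\textsl{Second step: generic parameters.} Here $n_0=0$, so Lemma~\ref{suff} is
exactly \eqref{full}. Note that $c_k=e_k/e_{k-1}$, where
\[
e_k=(-2)^k\frac{\Gamma(k+\alpha+1)\Gamma(k+\sigma+1)}{\Gamma(2k+\sigma+2)}.
\]
Therefore \eqref{last} reads $\gamma_{n,-s}=\kappa\,\omega_n/\omega_{n-s}$ with
$\omega_n=B_m(n)e_{n-m}$. By \eqref{Bm},
\begin{equation}\label{omega}
\omega_n=(-1)^{m_1}(-2)^{n-m}
\frac{\Gamma(n+\alpha-m_2+1)\,(2n+\sigma-m+2)_{m-1}}
{(n+\beta-m_1+1)_{m_1}\,(n+\sigma-m+1)_n}\,\Lambda(n+1).
\end{equation}

\smallskip\noindent
\textsl{Third step: all parameters.} Keep $Q$, $R_g$ and $S_h$ fixed. The
generic pairs satisfying \eqref{assum} form the complement of countably many
algebraic curves, so they approximate the given $(\alpha,\beta)$. By
Lemma~\ref{reg}, each $\gamma_{n,j}$ is continuous at $(\alpha,\beta)$. By
\eqref{assum} and \eqref{adm}, the expression \eqref{omega} is continuous and
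nonzero there for every $n\ge0$. In the limit we get $\gamma_{n,j}=0$ for
$j<-s$, and $\gamma_{n,-s}=\kappa\,\omega_n/\omega_{n-s}\ne0$.
\end{proof}

The same conclusion holds for every $Q$ that gives a recurrence relation at
all.

\begin{theorem}\label{crit}
For a polynomial $Q$ of degree $s\ge1$, the following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{rec} holds for some $d$ and all large $n$;
\item[(b)] $Q$ satisfies \eqref{inv};
\item[(c)] \eqref{full} holds for all $n\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma~\ref{conv}. Assume (b),
and expand $Qq_n=\sum_{j=-n}^s\gamma_{n,j}q_{n+j}$. By Lemma~\ref{suff}, there
is a largest $d$ such that $\gamma_{n,-d}\ne0$ for some $n\ge d$, and $d\ge s$.

We use the standard device of comparing the extreme coefficients of two
commuting operators. Take any $\tilde Q$ as in Theorem~\ref{main}, with degree
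$r$ and recurrence coefficients $\tilde\gamma_{n,j}$. For $n\ge d$, computing
the coefficient of $q_{n-d}$ in $Q\tilde Qq_{n+r}$ in the two possible orders
gives
\[
\tilde\gamma_{n+r,-r}\,\gamma_{n,-d}=\gamma_{n+r,-d}\,\tilde\gamma_{n+r-d,-r}.
\]
Both factors $\tilde\gamma$ are nonzero. So the set of $n\ge d$ with
$\gamma_{n,-d}\ne0$ is nonempty and periodic. By Lemma~\ref{suff}, this forces
$d=s$. The same lemma then shows that the set contains all large $n$, and hence
it contains all $n\ge s$.
\end{proof}

For integer parameters the exponents in Theorem~\ref{main} can be reduced. The
exponents below are one less than those of \cite[Corollary 4.6]{DI3}.

\begin{corollary}
If $\beta\in\{1,\ldots,\max G\}$, the exponent $\max G$ in Theorem~\ref{main}
can be replaced by $\max\{\beta-1,\max G-\beta\}$. Independently, if
$\alpha\in\{1,\ldots,\max H\}$, the exponent $\max H$ can be replaced by
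$\max\{\alpha-1,\max H-\alpha\}$.
\end{corollary}

\begin{proof}
We have $N_\beta^{\beta}u_k=0$ for $k<\beta$. Since $N_\beta u_\beta=0$, we
also have $N_\beta^{k-\beta+1}u_k=0$ for $k\ge\beta$. The same holds for
$\alpha$. So the first step above still gives \eqref{inv}, and
Theorem~\ref{crit} applies.
\end{proof}

In the opposite direction we recover \cite[Theorem 4.2 and Corollary 4.4]{DI3}.

\begin{corollary}
Assume that $\beta\notin\{1,\ldots,\max G\}$ and that $Q$ gives a recurrence
relation \eqref{rec}. Let $k$ be the order of the zero of $Q-Q(-1)$ at $-1$.
Then $g-k\in G$ for all $g\in G$ with $g\ge k$. In particular, if $G$ consists
of consecutive integers, then $(1+x)^{\max G}$ divides $Q'$. The same holds
with $\alpha$, $H$ and the point $1$.
\end{corollary}

\begin{proof}
For $g\ge k$, the polynomial $(Q(N_\beta-1)-Q(-1))R_g$ lies in $V_G$ and has
degree exactly $g-k$, so $g-k\in G$. If $G$ consists of consecutive integers
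and $k\le\max G$, this fails for $g=\max\{k,\min G\}$.
\end{proof}

\begin{example}
Condition \eqref{inv} is a finite linear system for the Taylor coefficients of
$Q$ at $\pm1$, so it decides the two cases explored by computer in \cite{DI3}.

In \cite[Example 4.8]{DI3} we have $\alpha=2$, $\beta=1$, $G=\{1\}$, $H=\{2\}$
and $S_2=u_2-\frac{19}3u_1+\text{const}$. Thus $N_\beta R_1=0$ and
$N_\alpha S_2=-\frac{38}3$, and \eqref{inv} reduces to $Q'(1)=0$. This is the
answer suggested there.

In \cite[Example 4.5]{DI3} we have $\alpha=\frac12$, $\beta=\frac13$,
$G=\{1,3\}$, $H=\{1\}$, $R_1=u_1+\frac16$ and $R_3=u_3+\frac{10}3u_2+\cdots$.
Now \eqref{inv} reads $Q'(1)=Q'(-1)=0$ and $Q''(-1)=4Q'''(-1)$. As suggested
there, one quartic has to be added to the polynomials of Theorem~\ref{main}.
Its derivative is $(x^2-1)(x+\frac{13}5)$. (The quartic printed in \cite{DI3}
has $\frac{61}{45}$ in place of $\frac{13}5$, which is the value obtained when
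$R_g(t)$ is replaced by $-R_g(-t)$.)
\end{example}

We finish with the orthogonal families. Given an integer $\lambda\ge r$ and real
numbers $\xi_0,\ldots,\xi_{r-1}$, put
\begin{equation}\label{krall}
\R_k=u_{\lambda+k-1}+\sum_{l=0}^{k-1}(-1)^l\binom{k-1}{l}
\frac{(\lambda+k-l)_l}{(\lambda-l)_l}\,\xi_{k-l-1}u_l,\qquad k=1,\ldots,r.
\end{equation}
These are the polynomials that describe the Krall-Jacobi families in
\cite[Section 1]{DI3}. From \eqref{defN} and
$l\binom{k-1}{l}=(k-1)\binom{k-2}{l-1}$ we get, term by term,
\begin{equation}\label{chain}
N_\lambda\R_1=0,\qquad N_\lambda\R_k=-2(k-1)(\lambda+k-1)\R_{k-1}.
\end{equation}
The next theorem contains \cite[Corollary 4.3 and Theorem 4.7]{DI3}, together
with the cases in which only one parameter is an integer.

\begin{theorem}\label{orth}
The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $(q_n)_n$ satisfies a three-term recurrence relation.
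\item[(b)] If $m_1>0$, then $\beta\ge m_1$ is an integer,
$G=\{\beta,\ldots,\beta+m_1-1\}$, and $V_G$ has a basis \eqref{krall} with
$\lambda=\beta$, $r=m_1$ and $\xi_0\ne0$. If $m_2>0$, the same holds for
$\alpha$, $m_2$, $H$ and $V_H$, with its own numbers $\xi_i$.
\item[(c)] The sequence $(q_n)_n$ is orthogonal with respect to a Krall-Jacobi
measure \eqref{KJ}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{crit} with $Q(x)=x$, statement (a) is equivalent to
\[
N_\beta V_G\subset V_G,\qquad N_\alpha V_H\subset V_H,
\]
and it implies $\gamma_{n,-1}\ne0$ for $n\ge1$. So (b) implies (a) by
\eqref{chain}. It is clear that (c) implies (a). Assume now (a). Being
nilpotent on $V_G$ and $V_H$, the operators $N_\beta$ and $N_\alpha$ satisfy
\begin{equation}\label{nil}
N_\beta^{m_1}V_G=0,\qquad N_\alpha^{m_2}V_H=0.
\end{equation}

\smallskip\noindent
\textsl{Proof of} (b). Let $m_1>0$. If $g\in G$ and $g\ne\beta$, then
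$N_\beta R_g$ has degree exactly $g-1$, so $g-1\in G$. It follows that
$G=\{\beta,\ldots,\beta+m_1-1\}$, and $\beta\ge m_1$ by \eqref{adm}. Hence
$V_G$ contains a polynomial
\begin{equation}\label{top}
R=u_{\beta+m_1-1}+P,\qquad\deg P<\beta.
\end{equation}
Since $N_\beta^{m_1}$ annihilates both $R$ and $u_{\beta+m_1-1}$, it
annihilates $P$. As $\deg P<\beta$, this means $\deg P<m_1$. So $R=\R_{m_1}$
for suitable $\xi_i$, and by \eqref{chain} the polynomials
$\R_1,\ldots,\R_{m_1}$ form a basis of $V_G$.

If $\xi_0=0$, then $u_\beta\in V_G$. But
\[
w(n)u_\beta(\theta_n)=\frac{\Gamma(n+\sigma+1)}{n!}=\Gamma(\sigma+1)J_n(-1),
\]
so (P2) gives $q_n(-1)=0$ for all $n\ge m$. Running the recurrence relation
backwards yields $q_0=0$, which is false. The argument for $H$ is the same,
since $(-1)^nu_\alpha(\theta_n)$ is a nonzero constant multiple of $J_n(1)$.

\smallskip\noindent
\textsl{Proof of} (c). By Favard's theorem, $(q_n)_n$ is orthogonal with
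respect to a functional $\tau$. Write $\mu=\mu_{\alpha,\beta}$ and
$\pi=(1+x)^{m_1}(1-x)^{m_2}$. Recall the following fact, which is checked by
evaluating on the orthogonal basis. If $(p_n)_n$ is orthogonal with respect to
$\nu$, and a functional $\phi$ vanishes on $p_n$ for large $n$, then
$\phi=p\nu$ for a unique polynomial $p$, whose degree is the largest $n$ with
$\phi(p_n)\ne0$.

The sequence $f(n)=\tau(J_n)$ satisfies $(\B f)(n)=\tau(q_n)=0$ for $n\ge m$.
By (P1)--(P3), it agrees for $n\ge0$ with an element of $V$. By
Lemma~\ref{lower} and \eqref{nil} we have $\pi(L)V=0$, so
$\tau(\pi J_n)=(\pi(L)f)(n)=0$ for $n\ge m$. Hence $\pi\tau=p_1\mu$ for a
polynomial $p_1$. On the other hand, \eqref{expq} gives $\mu(q_n)=0$ for $n>m$
and $\mu(q_m)=B_m(m)\mu(1)\ne0$. Hence $\mu=p_2\tau$ with $\deg p_2=m$.

Thus $\pi=p_1p_2$, and $p_1$ is a nonzero constant. After rescaling $\tau$, we
have $\pi\tau=\mu=\pi\mu_{\alpha-m_2,\beta-m_1}$. So
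$\tau-\mu_{\alpha-m_2,\beta-m_1}$ vanishes on all multiples of $\pi$. In view
of (b), this says that $\tau$ has the form \eqref{KJ}.
\end{proof}

\begin{remark}
The degenerate cases, in which $\beta$ is a positive integer less than $m_1$ or
$\alpha$ is a positive integer less than $m_2$, are also mentioned in
\cite{DI3}. They violate \eqref{adm}, but Section~3 with $n_0=m$ uses only
\eqref{basic} and $\Lambda(n)\ne0$ for $n\ge m$. So in these cases, for any
$q_0,\ldots,q_{m-1}$ of the right degrees, \eqref{rec} is still equivalent to
\eqref{inv}. In particular, the polynomials $Q$ of Theorem~\ref{main} give
\eqref{full} for $n\ge m+s$, and hence \eqref{rec} with $d=m+s$ for all $n$.

No further orthogonal families arise. Indeed, if $\beta<m_1$, a three-term
recurrence relation still leads to \eqref{top}, and now
$N_\beta^{m_1-1}P=0$. Then $u_\beta\in V_G$, so $q_n(-1)=0$ for all $n\ge m$,
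which is impossible for orthogonal polynomials. The case $\alpha<m_2$ is the
same.
\end{remark}

\end{document}
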